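\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of half-space monotonicity for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas proved that bounded, nonnegative,
nontrivial solutions of $\Ds u=f(u)$ in a half-space, with zero exterior data and
$f\in C^1$, satisfy $\partial_Nu>0$. We give a short proof that works directly
from the definition of $\Ds$. The planes are moved for a smooth average of $u$,
and they advance by steps of fixed length. The proof needs no Green function,
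regularity estimate, narrow region principle or limit of solutions, and it has
no case distinctions. It also applies to Lipschitz nonlinearities and to
unbounded solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$, $0<s<1$ and $\R^N_+=\{x=(x',x_N):x_N>0\}$. We consider
\begin{equation}\label{P}
\Ds u=f(u)\quad\text{in }\R^N_+,\qquad u=0\quad\text{in }\R^N\setminus\R^N_+ .
\end{equation}
Write $p=N+2s$, $K(y)=|y|^{-p}$ and $\jp y=(1+|y|^2)^{1/2}$. For a radial kernel
$0\le k\le K$ put
\begin{equation}\label{Ik}
I_kv(x)=\mathrm{P.V.}\!\int\bigl(v(x)-v(y)\bigr)k(x-y)\,dy
=\frac12\int\bigl(2v(x)-v(x+y)-v(x-y)\bigr)k(y)\,dy .
\end{equation}
As in \cite{BDGQ}, we omit the normalizing constant, so that $\Ds=I_K$.

A \emph{classical solution} is a function $u\in C(\R^N)$ with
$\int|u|\jp y^{-p}dy<\infty$ that lies in $C^\alpha_{\rm loc}(\R^N_+)$ for some
$\alpha>\max\{1,2s\}$ and satisfies \eqref{P} pointwise. This includes the bounded
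classical solutions of \cite{BDGQ}, which, as noted there, are $C^{2s+\beta}$ in
$\R^N_+$ for every $\beta\in(0,1)$. We use this smoothness only to ensure that
$\partial_Nu$ exists and that \eqref{Ik} converges locally uniformly in $\R^N_+$.

\begin{theorem}\label{T1}
Let $f$ be locally Lipschitz on $[0,\infty)$. Let $u\ge0$, $u\not\equiv0$, be a
classical solution of \eqref{P} that is bounded, or merely bounded on each slab
$\{0<x_N<R\}$. Then $u>0$ and $\partial_Nu>0$ in $\R^N_+$.
\end{theorem}

\subsection*{Previous results}
Special nonlinearities were treated by Fall and Weth \cite{FW} and by Quaas and Xia
\cite{QX}. For bounded $u$, $f\in C^1$ and $N\ge2$, Theorem~\ref{T1} is the main
theorem of Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite[Theorem~1]{BDGQ}.
They start the moving planes with a maximum principle for narrow domains, assume
that the planes stop, and study a limit of translates of $u$ in three cases. This
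takes regularity theory, viscosity inequalities for truncations, estimates for the
Green function of the half-space, a nonexistence theorem for symmetric solutions,
and a principal eigenvalue argument.

Barrios, Garc\'ia-Meli\'an and Quaas \cite{BGQ} extended the theorem to locally
Lipschitz $f$, using boundary H\"older estimates and limits of solutions (see the
account in \cite{CGW}). Dai and Qin \cite[Theorem~4.13]{DQ} proved a half-space
monotonicity result for nonlocal Bellman operators by the direct method of moving
planes. Most recently, Chen, Guo and Wu \cite[Theorem~1.1]{CGW} treated solutions
bounded on slabs, under the extra hypothesis $f(0)\ge0$. They avoid limit
equations. Instead they use a boundary H\"older estimate, a narrow region principle
for unions of slabs, and two ``averaging effects'', applied four times along
sequences of almost minimum points.

\subsection*{What is new}
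The main contribution is the proof in Section~\ref{S2}, which uses none of these
tools and quotes no result from the literature. We split off from $K$ a smooth
kernel $J$ of large mass and put $U=J*u$. Then we alternate two implications.
\begin{itemize}
\item If $U$ satisfies the reflection inequality at a plane, then so does $u$
(Lemma~\ref{L1}).
\item If $u$ satisfies it at a plane, then $U$ satisfies it at all planes up to a
fixed distance higher (Lemma~\ref{L3}).
\end{itemize}
The first is a weak maximum principle. The second is calculus, together with one
integration by parts (Lemma~\ref{L2}). The induction starts at the plane $x_N=0$,
where the inequality is trivial. The values of $f(0)$ and $f'(0)$ play no role.

There are two by-products, which to my knowledge are also new. Theorem~\ref{T1}
removes the hypothesis $f(0)\ge0$ from the result of \cite{CGW}. Moreover, changing
the proof of one lemma (Section~\ref{S3}) removes boundedness altogether.

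\begin{theorem}\label{T2}
If $f$ is globally Lipschitz on $[0,\infty)$, then every classical solution
$u\ge0$, $u\not\equiv0$, of \eqref{P} satisfies $u>0$ and $\partial_Nu>0$ in $\R^N_+$.
\end{theorem}

\subsection*{Borrowed ideas}
The method of moving planes is due to Alexandrov and Serrin. Inequality
\eqref{fold} is the usual computation behind antisymmetric maximum principles
\cite{CLL,JW}, and \eqref{conv} is the usual identity for moving planes in integral
form \cite{CLO}. Splitting off an integrable part of a kernel is standard for jump
processes. Lemma~\ref{L2} quantifies an observation of \cite[Section~4]{BDGQ}:
differentiating the equation in $x_N$ above a slab eliminates $f(0)$.
Section~\ref{S3} uses a Kato-type inequality for a truncation like that of
\cite{FeW}.

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $e=e_N$ and $x^\la=(x',2\la-x_N)$. Call $\la\ge0$ \emph{good} if
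\[
u(x)\le u(x^\la)\qquad\text{whenever }x_N<\la .
\]
Fix $\La\ge1$. We shall show that every $\la\in[0,\La]$ is good. Let $M$ be the
supremum of $u$ on $\{x_N\le2\La+2\}$, and let $L$ be a Lipschitz constant of $f$ on
$[0,M]$. Positive constants $c,C$ depend only on $N,s,\La,L$.

\subsection*{Splitting the kernel}
Let
\[
J(y)=(r^2+|y|^2)^{-p/2},\qquad a=\int J=r^{-2s}\int\jp y^{-p}dy,
\]
and fix $r=r(N,s,L)>0$ so small that $a\ge L+1$. The kernel $k=K-J$ is positive and
radially decreasing, because $t\mapsto t^{-p/2}$ is decreasing and convex. Put
\[
B=I_k,\qquad U=J*u,\qquad F(t)=at-f(t).
\]
The function $U$ is smooth on $\R^N$, since $J$ and all its derivatives are
$O(\jp y^{-p})$. As $\Ds u=Bu+au-U$, the equation becomes
\begin{equation}\label{E}
Bu+F(u)=U\quad\text{in }\R^N_+ ,
\end{equation}
and the new nonlinearity is increasing:
\begin{equation}\label{F}
(a-L)(t-\tau)\le F(t)-F(\tau)\le 2a(t-\tau)\qquad(0\le\tau\le t\le M).
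\end{equation}

\begin{lemma}[From $U$ to $u$]\label{L1}
Let $0<\la\le\La$. If $U(x)\le U(x^\la)$ for $0<x_N<\la$, then $\la$ is good.
\end{lemma}

\begin{proof}
Let $H=\{x_N<\la\}$ and $w(x)=u(x)-u(x^\la)$. If $x\in\overline H$ and $w(x)>0$,
then $0<x_N<\la$. Subtracting \eqref{E} at $x^\la$ from \eqref{E} at $x$ and using
\eqref{F}, we get at such points
\begin{equation}\label{sub}
Bw(x)\le-(a-L)\,w(x)\le -w(x).
\end{equation}
The second differences of $\jp x^s$ with increment $y$ are
$O(\min\{|y|^2,|y|^s\})$, so $B\jp x^s$ is bounded. Hence $\eta=\jp x^s+C$ satisfies
$B\eta+\eta\ge0$ for $C$ large.

Let $\eps>0$, and suppose that $g=w-\eps\eta$ is positive somewhere in $H$. Since
$w\le M$ in $\overline H$ and $\eta\to\infty$, the function $g$ attains a positive
maximum over $\overline H$ at some point $x$. There $w(x)>0$, so $0<x_N<\la$ and
\eqref{sub} gives $Bg(x)\le-g(x)<0$. On the other hand, for $y\in H$ we have
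\[
g(y)\le g(x),\qquad k(x-y)\ge k(x-y^\la),\qquad g(y)+g(y^\la)\le0 .
\]
Therefore
\begin{equation}\label{fold}
\begin{aligned}
Bg(x)&=\int_H\Bigl[\bigl(g(x)-g(y)\bigr)k(x-y)
+\bigl(g(x)-g(y^\la)\bigr)k(x-y^\la)\Bigr]dy\\
&\ge\int_H\bigl(2g(x)-g(y)-g(y^\la)\bigr)k(x-y^\la)\,dy\ \ge\ 0,
\end{aligned}
\end{equation}
a contradiction. So $w\le\eps\eta$ in $H$ for every $\eps>0$, and thus $w\le0$ in $H$.
\end{proof}

For $z\in\partial\R^N_+$ we measure the mass of $u$ above height $2\La$ by
\[
P(z)=\int_{\{y_N>2\La\}}u(y)\,y_N\,\jp{y-z}^{-p-2}\,dy<\infty .
\]
Horizontal translates of $u$ satisfy our hypotheses with the same $M$ and $L$. So
in the next two proofs we may take $z=0$, and we write $P=P(0)$.

\begin{lemma}[The mass above controls all the mass]\label{L2}
For every $z\in\partial\R^N_+$,
\[
\int_{\R^N} u(y)\jp{y-z}^{-p-2}\,dy\le C\,P(z).
\]
In particular, $P(z)>0$.
\end{lemma}

\begin{proof}
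Fix $\phi\in C_c^\infty(\{2\La+1<x_N<2\La+2\})$ with $\phi\ge0$ and
$\phi\not\equiv0$, and test \eqref{P} with $\psi=\partial_N\phi$. Since $\int\psi=0$,
\begin{equation}\label{test}
\int u\,\Ds\psi=\int\psi\,\Ds u=\int\bigl(f(u)-f(0)\bigr)\psi
\ge-L\int u|\psi|\ge-CP .
\end{equation}
(The first equality holds for the kernels $\min\{K,j\}$ by Fubini's theorem, and
then for $K$ by dominated convergence.) The function $\Ds\psi$ is bounded, and for
$y\notin\supp\phi$ an integration by parts gives
\[
\Ds\psi(y)=-\int\frac{\partial_N\phi(x)}{|x-y|^{p}}\,dx
=p\int\phi(x)\,\frac{y_N-x_N}{|x-y|^{p+2}}\,dx .
\]
Hence
\[
\Ds\psi(y)\le-c\,\jp y^{-p-2}\ \text{ if }y_N\le2\La,\qquad
\Ds\psi(y)\le C\,y_N\jp y^{-p-2}\ \text{ if }y_N>2\La .
\]
Inserting this in \eqref{test} gives $\int_{\{y_N\le2\La\}}u\jp y^{-p-2}\,dy\le CP$.
The integral over $\{y_N>2\La\}$ is at most $P$.
\end{proof}

\begin{lemma}[From $u$ to $U$, with room to spare]\label{L3}
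There are $c,\delta>0$, depending only on $N,s,\La,L$, with the following property.
If $\la\in[0,\La]$ is good and $\la\le\mu\le\la+\delta$, then
\[
U\bigl(z+(\mu+t)e\bigr)-U\bigl(z+(\mu-t)e\bigr)\ge c\,t\,P(z)
\qquad(z\in\partial\R^N_+,\ 0<t\le\La).
\]
\end{lemma}

\begin{proof}
Take $z=0$, fix $t$, and call the left side $D(\mu)$. With $x_\pm=(\la\pm t)e$, the
substitution $y\mapsto y^\la$ in $\{y_N<\la\}$ gives
\begin{equation}\label{conv}
D(\la)=\int_{\{y_N>\la\}}\bigl(u(y)-u(y^\la)\bigr)\bigl(J(y-x_+)-J(y-x_-)\bigr)\,dy .
\end{equation}
The first factor is nonnegative because $\la$ is good. The second is nonnegative
because $|y-x_-|^2-|y-x_+|^2=4t(y_N-\la)$. If $y_N>2\La$, then $u(y^\la)=0$ and
$4t(y_N-\la)\ge2ty_N$, and the mean value theorem gives
\[
J(y-x_+)-J(y-x_-)\ge p\,t\,y_N\bigl(r^2+|y-x_-|^2\bigr)^{-p/2-1}
\ge c_1\,t\,y_N\jp y^{-p-2}.
\]
Thus $D(\la)\ge c_1tP$.

Next, $|\partial_N^2J(y)|\le C\jp y^{-p-2}$, so Lemma~\ref{L2} gives
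$|\partial_N^2U(\tau e)|\le C_1P$ for $|\tau|\le3\La$. Hence, for $\la\le\mu\le\la+1$,
\[
|D'(\mu)|=\Bigl|\int_{\mu-t}^{\mu+t}\partial_N^2U(\tau e)\,d\tau\Bigr|\le2C_1tP .
\]
The lemma follows with $\delta=\min\{1,c_1/(4C_1)\}$ and $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Monotonicity.} The value $\la=0$ is good, since $u\ge0$ and $u=0$ outside
$\R^N_+$. If $\la\in[0,\La]$ is good, then by Lemmas~\ref{L3} and~\ref{L1} so is
every $\mu\le\La$ with $\la<\mu\le\la+\delta$. After finitely many steps, all of
$[0,\La]$ is good. Since $\La$ was arbitrary, every $\la\ge0$ is good. So $u$ is
nondecreasing in $x_N$ on $\R^N$.

\emph{Strict monotonicity.} Given $\xi\in\R^N_+$, take $\La>\max\{1,\xi_N\}$ and
$\varphi\in C_c^\infty(\{0<x_N<\La\})$ with $\varphi(\xi)=1$. Lemma~\ref{L3} with
$\mu=\la$ and $t\to0$ shows that $\partial_NU>0$ on $\supp\varphi$. For $0<h<1$ let
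$u_h=(u(\cdot+he)-u)/h\ge0$, and define $U_h$ likewise. By \eqref{E} and \eqref{F},
\[
(B+2a)u_h\ge U_h\quad\text{on }\supp\varphi,
\]
and $U_h\to\partial_NU$ uniformly on this compact set as $h\to0$. Since
$(B+2a)\varphi$ is bounded, there is $\eps>0$, independent of $h$, such that
\[
(B+2a)(u_h-\eps\varphi)>0\quad\text{on }\supp\varphi\quad\text{for all small }h .
\]
If $u_h-\eps\varphi$ were negative somewhere, it would attain a negative global
minimum at a point of $\supp\varphi$, and the left side would be negative there.
Hence $u_h(\xi)\ge\eps$ for all small $h$, and $\partial_Nu(\xi)\ge\eps>0$. Finally,
$u\ge0$ and $\partial_Nu>0$ give $u>0$ in $\R^N_+$.
\end{proof}

\section{Supplement: proof of Theorem \ref{T2}}\label{S3}

This section is not needed for Theorem~\ref{T1}. Let $L$ be the global Lipschitz
constant of $f$, so that \eqref{F} holds for all $0\le\tau\le t$. The only remaining
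use of boundedness in Section~\ref{S2} was to find a maximum point in
Lemma~\ref{L1}. So it suffices to reprove that lemma, and we may use a smaller $r$.

Let $\rho=\jp x^{-p}$. Fix $\zeta\in C_c^\infty(\R^N)$ with $0\le\zeta\le1=\zeta(0)$,
and put $\phi_R(x)=\rho(x)\zeta(x/R)$ for $R\ge1$. Then
$|\phi_R|+|D^2\phi_R|\le C\rho$. Also $\rho*\rho\le C\rho$, because $\rho$ is
integrable and $\max\{|y|,|x-y|\}\ge|x|/2$. Splitting the last integral in
\eqref{Ik} at $|y|=1$, we obtain
\begin{equation}\label{weight}
|I_\kappa\phi_R|\le C_0\,\rho\qquad\text{for all }R\ge1
\text{ and all radial }0\le\kappa\le K,
\end{equation}
with $C_0=C_0(N,s)$. Choose $r$ so small that $a\ge L+C_0+1$.

Let $\la$, $H$ and $w$ be as in Lemma~\ref{L1}. For $\eps>0$ put
\[
E=\{x\in H:w(x)>\eps\},\qquad v=(w-\eps)\mathbf 1_E,\qquad g=w-v .
\]
Then $\overline E\subset\{0<x_N<\la\}$. Also $0\le v\le u$, so $\int v\rho<\infty$.
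By \eqref{sub}, $Bw\le-(C_0+1)v$ on $E$.

Let $B_j$ be the operator \eqref{Ik} with the integrable, radially nonincreasing
kernel $\min\{k,j\}$. On $H$ we have $g=\min\{w,\eps\}$ and
$g(y)+g(y^\la)=-v(y)\le0$. So the computation \eqref{fold} applies to $B_jg$ at
every point of $E$, and gives $B_jv\le B_jw$ on $E$. Outside $E$ the function
$v\ge0$ vanishes, so $B_jv\le0$ there. By \eqref{weight} and Fubini's theorem,
\[
-C_0\int v\rho\le\int v\,B_j\phi_R=\int\phi_R\,B_jv\le\int_E\phi_R\,B_jw .
\]
As $j\to\infty$, $B_jw\to Bw$ uniformly on $\overline E\cap\supp\phi_R$, which is a
compact subset of $\{0<x_N<\la\}$. Therefore
\[
(C_0+1)\int v\phi_R\le C_0\int v\rho .
\]
Letting $R\to\infty$ gives $\int v\rho=0$, so the open set $E$ is empty. As $\eps>0$
was arbitrary, $\la$ is good. The rest of Section~\ref{S2} applies unchanged. \qed

\end{document}
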